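\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{property}{Property}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tL}{\tilde{L}}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{\partial}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[A short proof of the cellular formula for LCH]{A short proof that the cellular DGA computes Legendrian contact homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rutherford and Sullivan showed that the contact homology DGA of a closed Legendrian surface in a $1$-jet space is stable tame isomorphic to their cellular DGA. We give a short proof, with swallowtail points allowed. We multiply the front by a single function, and we count only flow lines and trees with one trivalent vertex. The rest of the differential is forced by algebra.
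\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

Let $M$ be a surface and $L \subset J^1M$ a closed Legendrian surface with generic front and base projections. In \cite{RS1}, Rutherford and Sullivan attach to $L$ a differential graded algebra (DGA) called the cellular DGA. It is built from a cell decomposition of $M$, its differential is given by matrix formulas, and its stable tame isomorphism class is independent of the decomposition. In \cite{RS2} they identify it with the Legendrian contact homology (LCH) DGA. The purpose of this article is to give a simpler proof of that result.

\begin{theorem}[{\cite[Theorem 1.1]{RS2}}] \label{thm:main}
Over $\Z/2$, the LCH DGA of $L$ and the cellular DGA of $L$ are stable tame isomorphic.
\end{theorem}

Both DGAs are graded modulo the Maslov number by a fixed Maslov potential. Neither $M$ nor $L$ needs to be orientable, and all generic front singularities are allowed.

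The proof in \cite{RS2} is the only one we know of, and recent work continues to rely on it \cite{RS4}. It cuts $M$ into squares of fourteen kinds, builds a coordinate model of $L$ over each, enumerates gradient flow trees in these models, and cancels unwanted Reeb chords. We use none of the results proved there. Our inputs are also inputs of \cite{RS2}: the construction and invariance of LCH \cite{EES}, its description by flow trees \cite{Ek,DR}, and the independence theorem of \cite{RS1}.

\subsection{Outline of the argument}
The proof rests on two observations.

The first is geometric. Take a Morse function $\phi$ on $M$ with one critical point for each cell, and move the critical points that lie on the cusp locus slightly to the side with fewer sheets. Multiply the front of $L$ by $e^{\lambda\phi}$ with $\lambda$ large. The Reeb chords of the resulting Legendrian are then \emph{exactly} the generators of the cellular DGA, and a flow tree stays near the closed cell where it begins.

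The second is algebraic. We choose the cells so that the DGA of each closed cell is a stabilization of the DGA of one of its vertices. To see this, one only has to count flow lines. A short lemma then determines the differential, up to a tame change of generators, from the retraction onto the DGA of that vertex. Degrees leave almost no freedom for the retraction. At a swallowtail point, the freedom that remains is removed by a change of generators and three entries of one matrix equation.

Sections \ref{sec:background} and \ref{sec:squares} review flow trees and the cellular DGA, and Section \ref{sec:algebra} contains the algebraic lemma. Theorem \ref{thm:model} lists what we need from the rescaled Legendrian. Sections \ref{sec:edges}--\ref{sec:swallow} deduce Theorem \ref{thm:main} from it, and Section \ref{sec:construction} proves it.

\subsection{Relation to earlier work}
The overall plan is that of \cite{RS2}: pinch the front over the skeleta, so that $d$-cells carry Reeb chords of index $d$ and flow trees are localized. Localization of this kind goes back to Fuchs \cite{Fu}; see also \cite{Si,HS}. Multiplying a front by a function of the base in order to create Reeb chords is familiar from the Morse cobordisms of \cite{EHK}.

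Lemma \ref{lem:compare} is an acyclic models argument built on Chekanov's contraction of a stabilization \cite{Ch}. As applied to $1$-cells, it is essentially the uniqueness theorem for mapping cylinder DGAs of Pan and Rutherford \cite[Proposition 2.8]{PR}, who also use it as a substitute for analysis; compare \cite[Section 7]{EK}. The bookkeeping in Section \ref{ssec:types} is a local form of Mishachev's link grading \cite{Mi}.

\section{Background} \label{sec:background}

Tame and stable tame isomorphisms are as in \cite[Section 2.1]{RS1}. All algebras are over $\Z/2$.

\subsection{Fronts} \label{ssec:fronts}
Write points of $J^1M = T^*M\times\R$ as $(x,y,z)$. The {\bf singular set} $\Sigma\subset M$ is the base projection of the cusp edges, crossing arcs and swallowtail points of the front. After choosing coordinates on $M$ and subtracting a common smooth function, the sheets involved in a singularity have one of the following forms; see \cite{AGV} and \cite[Section 2.2]{RS1}.
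\begin{itemize}
\item Crossing arc: $0$ and $x_2$.
\item Cusp edge: $\pm x_2^{3/2}$.
\item Triple point: $0$, $x_1$ and $x_2$.
\item Cusp-sheet point: $\pm x_1^{3/2}$ and $x_2$.
\item Upward or downward swallowtail point: the critical values of $\eta\mapsto\pm(\eta^4-x_1\eta^2+x_2\eta)$.
\end{itemize}
Two arcs of $\Sigma$ that involve four different sheets may also meet transversally, and there we take the arcs to be the coordinate axes. Let $\Sigma_2$ be the finite set consisting of these double points and the triple, cusp-sheet and swallowtail points. We use $u$ and $l$ for the upper and lower sheets of a cusp edge, and call $(u,l)$ a {\bf cusp pair}.

\subsection{Gradient flow trees}
A {\bf pair} consists of points $\zeta,\zeta'\in L$ over the same $x\in M$ whose {\bf height} $F=z(\zeta)-z(\zeta')$ is positive. Put $\xi=y(\zeta)-y(\zeta')\in T^*_xM$. If $\zeta$ and $\zeta'$ lie on sheets $i$ and $j$, then $F$ is the difference $F_{ij}$ of their defining functions, and $\xi=dF_{ij}$. Reeb chords are the pairs with $\xi=0$. A nondegenerate chord $a$ has a Morse index $\Ind(a)$, and its degree is $\mu_i-\mu_j+\Ind(a)-1$, where $\mu$ is the Maslov potential.

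Fix a metric $g$ on $M$. An {\bf $(i,j)$-flow line} is a trajectory of $-\nabla F_{ij}$ along which $F_{ij}>0$. A {\bf gradient flow tree} (GFT) is a rooted planar tree whose edges, directed away from the root, are flow lines. The root is at a Reeb chord $a$. Each leaf is either a {\bf negative puncture} at a Reeb chord, or an {\bf end}, where a $(u,l)$-flow line reaches its cusp edge. The negative punctures, read in order, spell the {\bf word} $b_1\cdots b_n$ of the tree. We need only three kinds of internal vertex:
\[
\begin{array}{lll}
Y_0: & (i,j)\to(i,m),\,(m,j) & \text{with $m$ between $i$ and $j$},\\
Y_1: & (i,j)\to(i,l),\,(u,j) & \text{at a cusp edge between $i$ and $j$},\\
\text{switch}: & (i,u)\to(i,l) \text{ or } (l,j)\to(u,j) & \text{at a cusp edge}.
\end{array}
\]
Following the convention of \cite{RS2}, a $2$-valent puncture of \cite{Ek} is regarded as a $Y_0$-vertex with one constant edge. For trees with one positive puncture, positivity of heights is automatic \cite[Lemma 2.8]{DR}.

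Two facts will be used often. The height never increases along a directed path in a tree. The lifts of the edges to $L$ join into {\bf boundary arcs}, which run from the top of $a$ to the top of $b_1$, from the bottom of each $b_r$ to the top of $b_{r+1}$, and from the bottom of $b_n$ to the bottom of $a$. When $n=0$, a single arc joins the two endpoints of $a$.

\begin{theorem}[{\cite{EES}; \cite[Theorem 1.1, Definition 3.4, Lemma 3.7]{Ek}}] \label{thm:ekholm}
The stable tame isomorphism class of the LCH DGA is invariant under Legendrian isotopy. After an arbitrarily $C^\infty$-small perturbation, $(L,g)$ is {\bf $1$-regular}, which has the following consequences. The Lagrangian projection has only transverse double points. The LCH DGA may be taken to be the free algebra on the Reeb chords, with $\dd a$ the sum of the words of the finitely many {\bf rigid} GFTs rooted at $a$. These are the trees with internal vertices as above for which
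\begin{equation} \label{eq:dim}
2-\Ind(a)=\sum_{r=1}^n\big(1-\Ind(b_r)\big)+\#\{\text{ends}\}-\#\{Y_1\text{-vertices}\}-\#\{\text{switches}\}.
\end{equation}
\end{theorem}

\section{Square decompositions and the cellular DGA} \label{sec:squares}

The cellular DGA is defined for any polygonal decomposition whose $1$-skeleton contains $\Sigma$. By \cite[Theorem 4.1]{RS1}, its stable tame isomorphism class depends neither on the decomposition nor on the auxiliary choices. It is therefore enough to treat one decomposition.

\subsection{The decomposition $\cE$}
Draw a small circle about each point of $\Sigma_2$. The set $\Sigma$ cuts the enclosed disk into sectors. Triangulate the rest of $M$ with $\Sigma$ in the $1$-skeleton. Now cut every polygon into squares by joining an interior point to the midpoints of its sides. The result is $\cE$. Its closed cells are embedded, and near $\Sigma_2$ its $1$-skeleton equals $\Sigma$. We arrange that near every other vertex the edges are rays in some coordinates, with $\Sigma$ an axis if it is present. An edge contained in $\Sigma$ is called a {\bf cusp edge} or a {\bf crossing edge} of $\cE$.

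Orient edges from old vertices to midpoints, and from midpoints to interior points. Every edge $e:v_-\to v_+$ then lies in the same stratum as $v_+$. Every square $f$ has edges
\[
e_1:v_0\to v_1,\qquad e_2:v_0\to v_2,\qquad e_3:v_1\to v_3,\qquad e_4:v_2\to v_3,
\]
and only $e_1$ and $e_2$ can lie in $\Sigma$. The {\bf initial vertex} of $e$ is $v_-$, that of $f$ is $v_0$, and that of a vertex is itself.

\subsection{The cellular DGA of $\cE$}
We specialize the definition in \cite[Section 3]{RS1}; see also \cite[Section 2.4]{RS3}. For a cell $\sigma$, let $L(\sigma)$ be the set of components of $L$ over $\sigma$ that do not lie in a cusp edge. A swallowtail point counts as a member. Write $i\prec j$ if $i$ is strictly above $j$. There is one generator $x^\sigma_{ij}$ for each $i\prec j$ in $L(\sigma)$, of degree $\mu_i-\mu_j+\dim\sigma-1$. We write it as $a_{ij}$, $b_{ij}$ or $c_{ij}$ when $\dim\sigma$ is $0$, $1$ or $2$. The generators of $\sigma$, with zeros elsewhere, form a matrix $A$, $B$ or $C$ indexed by $L(\sigma)$.

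Let $\rho$ be a face of $\sigma$. Then $L(\sigma)$ is the union of $L(\rho)$ and some cusp pairs, unless $\rho$ is a swallowtail point and $\sigma$ lies between its cusp edges. A hat on a matrix belonging to $\rho$ means that it is enlarged to be indexed by $L(\sigma)$. For $\wh B$ the new entries are $0$. For $\wh A$, and for the matrices $\wh\alpha$ below, the $(u,l)$-entry of each new cusp pair is $1$ and the other new entries are $0$. The differential is
\begin{align}
\dd A&=A^2, \label{eq:A}\\
\dd B&=A_+(I+B)+(I+B)\alpha_e, \label{eq:B}\\
\dd C&=A_3C+C\wh\alpha_{2}+(I+B_3)(I+\wh B_1)G_f+(I+B_4)(I+\wh B_2). \label{eq:C}
\end{align}
Here $A_r$, $B_r$ and $\alpha_r$ belong to $v_r$ and $e_r$. With the exceptions in the next paragraph,
\begin{equation} \label{eq:standard}
\alpha_e=\wh A_-\qquad\text{and}\qquad G_f=I.
\end{equation}

Let $v$ be a swallowtail point with matrix $A$, and let $s\in L(v)$ be the swallowtail point itself. The crossing edge $e_{cr}$ that starts at $v$ borders two squares $f_S$ and $f_T$. In both we take $e_2=e_{cr}$, so that $e_1$ is a cusp edge. Over these three cells, $s$ is replaced by three sheets $k,p,q$. The sheets $p$ and $q$ cross over $e_{cr}$, while $k$ forms a cusp with $p$ in $f_T$ and with $q$ in $f_S$. Let $A^T$ be $A$ with $s$ renamed $q$ and the cusp pair $\{k,p\}$ added as above. Let $A^S$ be $A$ with $s$ renamed $p$ and the cusp pair $\{k,q\}$ added. With $E_{ij}$ the matrix units, the exceptions are
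\begin{equation} \label{eq:ST}
\alpha_{e_{cr}}=G_{f_T}A^TG_{f_T},\qquad
\begin{array}{l|l|l}
 & G_{f_T} & G_{f_S}\\ \hline
\text{upward} & I+E_{pq} & I+E_{qp}+\sum_{i\prec s}a_{is}E_{ik}\\
\text{downward} & I+E_{qp} & I+E_{pq}+\sum_{s\prec j}a_{sj}E_{kj}
\end{array}
\end{equation}

We write $P:\alpha\to\beta$ for the matrix equation $\dd P=\beta P+P\alpha$. Thus \eqref{eq:B} reads $I+B:\alpha_e\to A_+$. If $P:\alpha\to\beta$ and $Q:\beta\to\gamma$, then $QP:\alpha\to\gamma$.

\section{A comparison lemma} \label{sec:algebra}

Let $\cC$ be obtained from a free algebra $\cC_0$ by adjoining generators $x_1,y_1,\dots,x_N,y_N$. Let $\cC_n$ be generated by $\cC_0$ and the first $n$ of these pairs. A differential $\dd$ on $\cC$ is {\bf collapsing} if it preserves $\cC_0$ and
\[
\dd x_n=y_n+w_n\qquad\text{with } w_n\in\cC_{n-1}.
\]
In this case $\cC_n$ is freely generated over $\cC_0$ by the $x_m$ and $\dd x_m$ with $m\le n$. In particular it is a sub-DGA, and $\dd y_n=\dd w_n\in\cC_{n-1}$. The {\bf retraction} of $\dd$ is the DGA map $r:\cC\to\cC_0$ that fixes $\cC_0$ and kills all $x_n$ and $\dd x_n$.

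Define a linear map $h$ on words in the new generators as follows. If the first letter outside $\cC_0$ is $\dd x_m$, replace it by $x_m$. Send all other words to $0$. The Leibniz rule gives
\begin{equation} \label{eq:homotopy}
\dd h+h\dd=\mathrm{id}+r,\qquad rh=0,\qquad h(\cC_n)\subset\cC_n.
\end{equation}

\begin{lemma} \label{lem:compare}
Let $\dd$ and $\dd'$ be collapsing differentials, and let $r$ be the retraction of $\dd$. Let $\cD$ be generated by all the $y_n$ and by $\cC_{n_0}$, for some $n_0\geq 0$. Suppose that $\dd$ and $\dd'$ preserve $\cD$ and agree on it, and that $r\dd'x_n=0$ for all $n$. Then there is a tame automorphism $\Phi$ that fixes $\cD$ and satisfies
\[
\Phi\dd'=\dd\Phi,\qquad \Phi(x_n)\in x_n+\cC_{n-1}.
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be the identity on $\cD$. Let $n>n_0$, and suppose that $\Phi$ has been defined on $\cC_{n-1}$ with $\Phi\dd'=\dd\Phi$ and $r\Phi=r$. Write $\dd'x_n=y_n+w_n'$, and put $w=w_n+\Phi w_n'\in\cC_{n-1}$. Since $\dd' y_n=\dd y_n\in\cD$, we have
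\[
\dd w=\dd y_n+\Phi\dd'y_n=0,\qquad rw=rw_n+rw_n'=ry_n+ry_n=0.
\]
So $w=\dd hw$ by \eqref{eq:homotopy}. Set $\Phi(x_n)=x_n+hw$. Then $\dd\Phi x_n=y_n+\Phi w_n'=\Phi\dd'x_n$ and $r\Phi x_n=0$, which completes the inductive step.
\end{proof}

\section{The LCH differential, Part 1: vertices and edges} \label{sec:edges}

\subsection{The Legendrian $\tL$}
A {\bf handle decomposition} for $\cE$ consists of a small disk $H_v$ about each vertex, a thin band $H_e$ along the rest of each edge, and the closure $H_f$ of what remains of each square. The index of $H_\sigma$ is $\dim\sigma$. Handles meet along arcs called {\bf walls}, and handles of equal index are disjoint. The set $\Sigma$ meets a wall only where an edge $e\subset\Sigma$ passes from $H_e$ into a disk $H_v$. Let $N(\sigma)$ be the union of the handles of the cells in $\overline\sigma$. Let $U(\sigma)$ be a slightly larger closed disk, chosen so that $U(\rho)\subset U(\sigma)$ when $\rho$ is a face of $\sigma$.

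\begin{theorem} \label{thm:model}
There are a handle decomposition and a $1$-regular pair $(\tL,\tilde g)$ with Properties \ref{pr:chords}--\ref{pr:swallow} below. The Legendrian $\tL$ is obtained by multiplying the front of $L$ by a positive function on $M$ and then making an arbitrarily small perturbation.
\end{theorem}

The proof is in Section \ref{sec:construction}. Note that $\tL$ is Legendrian isotopic to $L$. Since generic fronts are stable, the two fronts have the same form over each handle and each $U(\sigma)$, and we give their sheets the same names.

\begin{property}[Reeb chords] \label{pr:chords}
For each cell $\sigma$ and each $i\prec j$ in $L(\sigma)$, there is one Reeb chord $x^\sigma_{ij}$ between sheets $i$ and $j$ over the interior of $H_\sigma$. It has index $\dim\sigma$, and it lies over $U(\rho)$ only if $\sigma\subset\overline\rho$. There are no other Reeb chords. The chords of a swallowtail point lie outside the region between its cusp edges.
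\end{property}

\begin{property}[Confinement] \label{pr:confine}
There is a $\delta>0$, less than the height of every Reeb chord, such that flow lines of height at least $\delta$ cross walls transversally and toward the handle of lower index. A rigid GFT or a flow line that begins in $N(\sigma)$ stays in $U(\sigma)$.
\end{property}

\begin{property}[Saddles] \label{pr:saddle}
The two flow lines that begin at $x^e_{ij}$ leave the band $H_e$ through its two ends. The two that finish at $x^e_{ij}$ enter through its two sides.
\end{property}

\begin{property}[Crossing edges] \label{pr:cross}
Let $p$ and $q$ be the sheets that cross over a crossing edge $e$. Suppose that the path from the root of a rigid GFT to a negative puncture lies in $H_e\cup H_{v_+}$. Then no edge of the tree that begins on this path is a $(p,q)$- or $(q,p)$-flow line.
\end{property}

\begin{property}[Swallowtails] \label{pr:swallow}
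Let $e$ be a cusp edge that starts at a swallowtail point. Then the Reeb chords of the cells in $\overline e$ lie over a disk $N'(e)$ above which the front consists of disjoint graphs, and which no flow line leaves.
\end{property}

Let $(\A,\dd)$ be the LCH DGA of $(\tL,\tilde g)$. By Property \ref{pr:chords}, it has the same graded generators as the cellular DGA of $\cE$. Write $\A(\sigma)$ for the subalgebra generated by the chords of the cells in $\overline\sigma$.

\subsection{Types} \label{ssec:types}
Let $\sigma$ be a cell with initial vertex $v$. The set $\Sigma\cap U(\sigma)$ is empty or consists of arcs from $v$ to the boundary that meet only at $v$. Hence the front has the same form over $U(\sigma)$ as it has near $v$. We call the components of $\tL$ over $U(\sigma)$ the {\bf pieces} for $\sigma$. Each is a graph, a cusp piece (two sheets joined along a cusp edge), or a swallowtail piece. Define an integer Maslov potential $\nu$ on them as follows. It is $1$ on the upper sheet of a cusp piece, $+1$ or $-1$ on the sheet $k$ of an upward or downward swallowtail, and $0$ on all other sheets. Give $x^\rho_{ij}\in\A(\sigma)$ the {\bf local degree} $\nu_i-\nu_j+\dim\rho-1\in\Z$.

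A word in $\A(\sigma)$ has {\bf type} $(P,Q,d)$ if
\begin{itemize}
\item the top of its first letter is on the piece $P$, and the bottom of its last letter is on the piece $Q$;
\item the bottom of each letter is on the same piece as the top of the next; and
\item its total local degree is $d$.
\end{itemize}
The empty word has type $(P,P,0)$ for every $P$. A sum of words of one type also has that type. We record:
\begin{equation} \label{eq:vertexwords}
\parbox{0.8\textwidth}{\emph{Each generator of $\A(v)$ has local degree $-1$ and joins two different pieces, neither of which is a cusp piece.}}
\end{equation}

A homomorphism is {\bf local} if, for every $\sigma$, it sends each generator of $\sigma$ to an element of $\A(\sigma)$ of the same type. A differential is local if the same holds with $d$ lowered by $1$. If $\rho$ is a face of $\sigma$, each piece for $\rho$ lies in a piece for $\sigma$, and the two potentials differ on it by a constant. So local maps respect types on all of $\A(\sigma)$. The maps $r$, $h$ and $\Phi$ of Section \ref{sec:algebra} are built by substituting letters. Therefore, if $\dd$ and $\dd'$ are local, then $r$ and $\Phi^{\pm1}$ preserve types and $h$ raises $d$ by $1$. Local automorphisms preserve the grading of $\A$, because $\mu-\nu$ is constant on each piece.

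\begin{lemma} \label{lem:local}
The differential $\dd$ is local.
\end{lemma}

\begin{proof}
Consider a rigid GFT rooted at a chord of $\sigma$. The path to any negative puncture has height greater than $\delta$. By Property \ref{pr:confine}, the punctures lie in $N(\sigma)$ and the tree lies in $U(\sigma)$. Each boundary arc therefore lies in a single piece, which gives the conditions on pieces.

Give an $(i,j)$-flow line the weight $\nu_i-\nu_j$. The total outgoing weight equals the incoming weight at a $Y_0$-vertex, and exceeds it by $1$ at a $Y_1$-vertex or a switch. An edge that finishes at an end has weight $1$. Summing over the tree and using \eqref{eq:dim}, we find that the local degree of the word is one less than that of the root.
\end{proof}

\subsection{Leading terms}
For an edge put $e'=v_+$, and for a square put $f'=e_4$. In both cases $L(\sigma')=L(\sigma)$ as ordered sets. Number the sheets of $L(\sigma)$ from the top, breaking ties arbitrarily. List the index pairs $i\prec j$ by increasing $j-i$, and then by increasing $i$.

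\begin{lemma} \label{lem:leading}
Let $\sigma$ be an edge or a square. Then $\dd x^\sigma_{ij}=x^{\sigma'}_{ij}+w$, where every letter of $w$ that belongs to $\sigma$ or $\sigma'$ has an index pair earlier than $(i,j)$.
\end{lemma}

\begin{proof}
Take a rigid GFT rooted at $x^\sigma_{ij}$ with a negative puncture at a chord of $\sigma$ or $\sigma'$ whose indices are $(i',j')$. By Property \ref{pr:confine}, the path $\gamma$ from the root to this puncture lies in $H_\sigma\cup H_{\sigma'}$. Over that set, $\tL$ consists of the graphs in $L(\sigma)$, together with one cusp component if $\sigma$ is a cusp edge. These components have a fixed vertical order, apart from the two crossing sheets if $\sigma$ is a crossing edge.

At a vertex of $\gamma$, the component carrying the upper sheet stays the same or moves down, and the component carrying the lower sheet stays the same or moves up. [A move from one crossing sheet to the other is excluded by Property \ref{pr:cross}.] The first vertex of $\gamma$ is not a switch, since $i$ and $j$ are graphs, so one of the two components does move there. Thus $(i',j')$ is earlier than $(i,j)$ unless $\gamma$ has no internal vertex. In that case the tree is a flow line from $x^\sigma_{ij}$ to $x^{\sigma'}_{ij}$.

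There is exactly one such flow line, by Properties \ref{pr:chords}--\ref{pr:saddle}. Suppose first that $\sigma$ is an edge. One flow line from $b_{ij}$ enters $H_{v_-}$ and cannot return. The other enters $H_{v_+}$, stays in $U(v_+)$, and converges to $a^+_{ij}$, the only critical point of $F_{ij}$ there. Suppose next that $\sigma=f$ is a square, and follow backward the two flow lines that finish at $x^{e_4}_{ij}$. They enter the handles of the two squares along $e_4$ and stay there. The one in $H_f$ converges to $c_{ij}$.
\end{proof}

\subsection{Vertices}

\begin{proposition} \label{prop:vertex}
At every vertex $v$ we have $\dd A=A^2$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:local} and \eqref{eq:vertexwords}, each word in $\dd a_{ij}$ has the form $a_{im}a_{mj}$ with $i\prec m\prec j$. Suppose that $v$ is not a swallowtail point. The boundary arcs of a tree with this word lie in three graph pieces, so the tree has no ends, switches or $Y_1$-vertices. It therefore has a single internal vertex, which is a $Y_0$-vertex. Its first edge is constant, because $a_{ij}$ is a local minimum, and this determines the tree. The tree exists: the $(i,m)$- and $(m,j)$-flow lines from the base point of $a_{ij}$ stay in $U(v)$, and so converge to $a_{im}$ and $a_{mj}$. It satisfies \eqref{eq:dim}.

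At a swallowtail point, the same argument applies with the graphs over $N'(e)$ from Property \ref{pr:swallow} in place of the pieces.
\end{proof}

\subsection{Edges}
By Lemma \ref{lem:leading}, $\dd$ is collapsing on $\A(e)$, with $\cC_0=\A(v_-)$ and with the $(b_{ij},a^+_{ij})$ as the pairs $(x_n,y_n)$. Let $r$ be its retraction. From now on $\alpha_e$ denotes the matrix
\[
\alpha_e=r(A_+),
\]
and one of our tasks is to show that it has the value given in Section \ref{sec:squares}.

\begin{lemma} \label{lem:alpha}
If $e$ is not a crossing edge starting at a swallowtail point, then $\alpha_e=\wh A_-$.
\end{lemma}

\begin{proof}
Suppose first that $v_-$ is not a swallowtail point. Write $\dd b_{ij}=a^+_{ij}+w$, so that $r(a^+_{ij})=r(w)$. Consider a nonempty word of $w$ that is not killed by $r$. It contains no $b$. Since $r$ preserves types, \eqref{eq:vertexwords} shows that each of its letters either joins two different graph pieces, or is $a^+_{ul}$ for a cusp piece. Consecutive letters share a piece, so all the letters are of one kind. In the second case they all equal $a^+_{ij}$, which does not occur in $w$. In the first case the word and each of its letters have local degree $-1$, so the word is $a^-_{ij}$.

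Hence $r(a^+_{ij})$ is the part of $w$ spanned by $a^-_{ij}$ and $1$. The first term is possible only if $a^-_{ij}$ exists, and the second only if $(i,j)$ is a cusp pair at $v_-$. It remains to show that each has coefficient $1$ when it is possible.

A tree with word $a^-_{ij}$ has its boundary arcs in two graph pieces. A tree with word $1$ has its boundary arc in one cusp piece. Every internal vertex involves at least three sheets, so in both cases the tree is a single flow line. It must be the one from $b_{ij}$ that enters $H_{v_-}$. This flow line stays in $U(v_-)$. In the first case it converges to $a^-_{ij}$. In the second case $F_{ij}$ has no critical point of positive height over $U(v_-)$, so the flow line reaches the cusp edge; see \cite[Section 2.2]{Ek}. Both trees satisfy \eqref{eq:dim}.

If $e$ is a cusp edge starting at a swallowtail point, Property \ref{pr:swallow} lets us take the graphs over $N'(e)$ as the pieces, here and in Lemma \ref{lem:local}. The argument then applies unchanged.
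\end{proof}

\begin{proposition} \label{prop:edge}
After conjugating $\dd$ by a local tame automorphism, \eqref{eq:B} holds for every edge. Lemmas \ref{lem:local} and \ref{lem:leading} and Proposition \ref{prop:vertex} remain true.
\end{proposition}

\begin{proof}
On $\A(e)$, let $\dd'$ agree with $\dd$ on the $a$'s, and let $\dd'B$ be the right side of \eqref{eq:B}. Applying $r$ to $\dd A_+=A_+^2$ gives $\dd\alpha_e=\alpha_e^2$, and so $(\dd')^2=0$. The differential $\dd'$ is local and collapsing, and $r\dd'B=\alpha_e+\alpha_e=0$. Lemma \ref{lem:compare} with $n_0=0$ gives $\Phi$ such that $\Phi^{-1}\dd\Phi=\dd'$. Do this for all edges, and extend by the identity on the other generators. The automorphism changes each $b_{ij}$ only by a polynomial in $a$'s and earlier $b$'s of the same edge. The last assertion follows.
\end{proof}

\section{The LCH differential, Part 2: squares} \label{sec:faces}

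Let $f$ be a square. By Lemma \ref{lem:leading}, $\dd$ is collapsing on $\A(f)$ with $\cC_0=\A(v_0)$. The pairs $(x_n,y_n)$ are the corresponding entries of
\[
(B_1,A_1),\qquad (B_2,A_2),\qquad (B_3,A_3),\qquad (C,B_4),
\]
taken in this order. Let $r$ be the retraction, and from now on put
\[
G_f=r(I+B_4).
\]
Neither $v_1$ nor $v_2$ is a swallowtail point, so $\alpha_3=\wh A_1$ and $\alpha_4=\wh A_2$ by Lemma \ref{lem:alpha}. Equation \eqref{eq:B}, together with the definition of the hats, gives
\begin{equation} \label{eq:arrows}
\wh\alpha_1\xrightarrow{\,I+\wh B_1\,}\wh A_1\xrightarrow{\,I+B_3\,}A_3,
\qquad
\wh\alpha_2\xrightarrow{\,I+\wh B_2\,}\wh A_2\xrightarrow{\,I+B_4\,}A_3.
\end{equation}
The map $r$ sends the first three arrows to $I$. Hence $r(A_3)=\wh\alpha_1$ and $r(\wh A_2)=\wh\alpha_2$, and the fourth arrow becomes
\begin{equation} \label{eq:G}
G_f:\wh\alpha_2\to\wh\alpha_1.
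\end{equation}

\begin{proposition} \label{prop:square}
After a further tame change of the generators $c_{ij}$, equation \eqref{eq:C} holds for every square. Moreover $G_f=I$, unless $f$ is one of the squares $f_S$, $f_T$ at a swallowtail point.
\end{proposition}

\begin{proof}
On $\A(f)$, let $\dd'$ agree with $\dd$ on the subalgebra $\cD$ generated by the $a$'s and $b$'s, and let $\dd'C$ be the right side of \eqref{eq:C}. By \eqref{eq:arrows} and \eqref{eq:G}, each of the last two terms of \eqref{eq:C} is an arrow $\wh\alpha_2\to A_3$. Since $\dd A_3=A_3^2$ and $\dd\wh\alpha_2=\wh\alpha_2^{\,2}$, it follows that $(\dd')^2C=0$. The differential $\dd'$ is local and collapsing, and $r\dd'C=G_f+G_f=0$. Lemma \ref{lem:compare} now gives the required change of generators. It affects no other cell, because the $c_{ij}$ occur in the differential of no other cell.

For $i\prec j$, the entry $(G_f)_{ij}\in\A(v_0)$ has the type of $x^{e_4}_{ij}$. By \eqref{eq:vertexwords},
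\begin{equation} \label{eq:length}
\parbox{0.8\textwidth}{\emph{each word in $(G_f)_{ij}$ runs from the piece of $i$ to the piece of $j$ and has length $\nu_j-\nu_i$.}}
\end{equation}
Suppose that $f$ is neither $f_S$ nor $f_T$. A nonempty word would put $i$ and $j$ outside the cusp pieces, and then $\nu_j-\nu_i=0$. The empty word would put them on the same piece, so that $(i,j)$ is a cusp pair and $\nu_j-\nu_i=-1$. Both contradict \eqref{eq:length}. So $G_f=I$.
\end{proof}

\section{The LCH differential, Part 3: swallowtail points} \label{sec:swallow}

We now have \eqref{eq:A}--\eqref{eq:C}, and \eqref{eq:standard} holds wherever it should. It remains to identify the three matrices $\alpha=\alpha_{e_{cr}}$, $G_T=G_{f_T}$ and $G_S=G_{f_S}$ at each swallowtail point. No further flow trees are needed.

\begin{proposition} \label{prop:swallow}
After a tame change of the generators of $e_{cr}$, $f_S$ and $f_T$, equations \eqref{eq:B} and \eqref{eq:C} hold for these cells with the matrices \eqref{eq:ST}.
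\end{proposition}

\begin{proof}
Lemma \ref{lem:alpha} applies to the two cusp edges, so \eqref{eq:G} reads
\begin{equation} \label{eq:two}
G_T:\alpha\to A^T,\qquad G_S:\alpha\to A^S.
\end{equation}

\smallskip
\noindent{\bf Upward swallowtails.} From the top, the three sheets are ordered $k,p,q$ over $f_T$ and $k,q,p$ over $f_S$. We have $\nu_k=1$, and $\nu$ vanishes on all other sheets. By \eqref{eq:length},
\[
G_T=I+\theta E_{pq}+Y,\qquad G_S=I+\theta'E_{qp}+Y',
\]
where $\theta,\theta'\in\Z/2$, and each of $Y$ and $Y'$ is a sum of some of the matrices $a_{is}E_{ik}$.

We first remove $Y$. The matrix $J=I+Y$ satisfies $J^2=I$. Define new generators for $e_{cr}$ and for both squares by
\[
I+B'=(I+B)J,\qquad C'=CJ.
\]
This change is graded. It is tame, since it alters only column $k$, and does so by polynomials in the other columns and the $a$'s. It affects the differential of no other cell. Put $\alpha'=J\alpha J+J\dd J$, so that $J:\alpha'\to\alpha$. By the Leibniz rule, \eqref{eq:B}, \eqref{eq:C} and \eqref{eq:two} hold for the new generators with $\alpha'$, $G_TJ$ and $G_SJ$ in place of $\alpha$, $G_T$ and $G_S$. This replaces $(Y,Y')$ by $(0,Y+Y')$.

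So we may assume that $Y=0$. Then $G_T$ is a constant involution, and the first equation of \eqref{eq:two} gives $\alpha=G_TA^TG_T$. In particular,
\[
\alpha_{kp}=1,\qquad \alpha_{kq}=\theta,\qquad \alpha_{ip}=0\quad(i\prec s).
\]
The second equation of \eqref{eq:two} is $\dd G_S=A^SG_S+G_S\alpha$. Its entries in positions $(k,q)$, $(k,p)$ and $(i,p)$ are
\[
0=1+\theta,\qquad 0=\theta'+1,\qquad 0=a_{is}+Y'_{ik}.
\]
This is \eqref{eq:ST}.

\smallskip
\noindent{\bf Downward swallowtails.} Now the orders are $q,p,k$ over $f_T$ and $p,q,k$ over $f_S$, and $\nu_k=-1$. Thus $G_T=I+\theta E_{qp}+Y$ and $G_S=I+\theta'E_{pq}+Y'$, where $Y$ and $Y'$ are sums of some of the matrices $a_{sj}E_{kj}$. The same substitution removes $Y$; this time it alters the columns $j$ by polynomials in column $k$ and the $a$'s. Then $\alpha=G_TA^TG_T$ has
\[
\alpha_{pk}=1,\qquad \alpha_{qk}=\theta,\qquad \alpha_{qj}=a_{sj}\quad(s\prec j).
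\]
The entries of $\dd G_S=A^SG_S+G_S\alpha$ in positions $(q,k)$, $(p,k)$ and $(q,j)$ are
\[
0=1+\theta,\qquad 0=1+\theta'\theta,\qquad 0=Y'_{kj}+a_{sj}.
\]
Again this is \eqref{eq:ST}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:alpha} and Propositions \ref{prop:vertex}, \ref{prop:edge}, \ref{prop:square} and \ref{prop:swallow}, the LCH DGA of $\tL$ is tame isomorphic to the cellular DGA of $\cE$. The former is stable tame isomorphic to the LCH DGA of $L$ by Theorem \ref{thm:ekholm}. The latter is stable tame isomorphic to every other cellular DGA of $L$ by \cite[Theorem 4.1]{RS1}.
\end{proof}

\section{Proof of Theorem \ref{thm:model}: construction of $\tL$} \label{sec:construction}

Only finitely many cells meet a compact neighborhood of the base projection of $L$, and all estimates below concern these cells.

\subsection{The Morse function}

\begin{lemma} \label{lem:morse}
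There are a Morse function $\phi$, a metric $g$ and a handle decomposition with the following properties.
\begin{enumerate}
\item Along each wall, $-\nabla\phi$ points strictly into the handle of lower index. The walls meet $\Sigma$ at right angles.
\item Each $H_\sigma$ contains exactly one critical point $m_\sigma$, and its index is $\dim\sigma$. It lies off the cusp locus, and the ordered set of sheets over it is $L(\sigma)$. The descending lines of $m_e$ pass through the two ends of $H_e$, and its ascending lines through the two sides.
\item Suppose that $d\phi(x)$ vanishes on the tangent line at $x$ of an arc of $\Sigma$, where $x$ is allowed to be an endpoint. If it is a cusp arc, then $x$ is not a swallowtail point, and $\nabla\phi(x)$ points strictly to the side with the cusp sheets. If it is a crossing arc, then near $x$ there are coordinates in which the arc is $\{x_2=0\}$ and $\phi=\mathrm{const}\pm x_1^2+x_2^2$.
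\item If $e$ is a crossing edge, then near $H_e\cup H_{v_+}$ the crossing arc has a defining function $t$ with $dt(\nabla\phi)=\kappa t$, where $\kappa$ is a positive function.
\item If $e$ is a cusp edge starting at a swallowtail point, then $m_{v_-}$, $m_e$ and $m_{v_+}$ lie in a disk $N'(e)$ that misses $\Sigma$ and along whose boundary $-\nabla\phi$ points strictly inward.
\end{enumerate}
\end{lemma}

\begin{proof}
\noindent{\bf Step 1.} We build the usual Morse function $\phi_0$ of a cell decomposition, together with its gradient $X$. In the coordinates at a vertex, put
\[
\phi_0=2x_1^2+3x_2^2\quad\text{at swallowtail and cusp-sheet points},\qquad \phi_0=x_1^2+x_2^2\quad\text{otherwise},
\]
and let $X$ be the Euclidean gradient. Let $H_v$ be a small sublevel set. In the first case each edge is a half-axis or a curve $x_2=Cx_1^{3/2}$, and in the second it is a ray. So away from the vertex, each edge has a defining function $t$ with $Xt=\kappa t$ and $\kappa>0$.

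Extend $t$ along the edge, adjusting its sign at one end if needed. Near an interior point of the edge take coordinates with $x_2=t$, put $\phi_0=1-x_1^2+x_2^2$, and again let $X$ be the Euclidean gradient. Use a partition of unity to extend $\phi_0$ and $X$ along the edge, so that $Xt=\kappa t$ for a positive function $\kappa$, and $X\phi_0>0$ away from the critical points. These conditions hold on a thin band $\{|t|\le\mathrm{const}\}$, which we take as $H_e$.

The field $X$ points into each remaining disk $H_f$. Extend it radially, and extend $\phi_0$ so that it increases along $X$ to a single standard maximum. Since $X\phi_0>0$ away from the critical points, there is a metric $g_0$, Euclidean near those points, with $X=\nabla\phi_0$. The edges are now gradient lines. So they meet the level curves $\dd H_v$ at right angles, and $d\phi_0$ vanishes on a tangent line of $\Sigma$ only at critical points of $\phi_0$.

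\smallskip
\noindent{\bf Step 2.} We move the critical points off the cusp locus. Choose a vector field $V$, supported in a thin neighborhood of that locus, which points strictly to the side with the cusp sheets along each cusp arc, except at the swallowtail points. Near each critical point of $\phi_0$ on the cusp locus, take $V$ to be constant in the coordinates above. At a swallowtail point it is $\dd/\dd x_1$. At the others it is the sum of the unit normals of the one or two cusp arcs present. Let $\psi$ be the time-$\epsilon$ flow of $V$ for a small $\epsilon>0$, and put
\[
\phi=\phi_0\circ\psi,\qquad g=\psi^*g_0.
\]

The transversality in (1) and the last sentence of (2) persist for small $\epsilon$. A $C^1$-small bending of the curves $\dd H_v$ restores the right angles. Each critical point on the cusp locus moves by $-\epsilon V$, to where its cusp sheets are absent. At a double point of a cusp arc and a crossing arc, it moves along the crossing arc. This gives (2). Item (4) holds because $V$ vanishes near $H_e\cup H_{v_+}$.

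For small $\epsilon$, a point $x$ as in (3) lies close to a critical point of $\phi_0$, where $\phi$ is a translate of the quadratic model. Near a swallowtail or cusp-sheet point, $\phi=2(x_1+\epsilon)^2+3x_2^2$. Along each arc $x_2=Cx_1^{3/2}$, $x_1\geq 0$, this has positive derivative with respect to $x_1$, so these arcs contain no such $x$. All other arcs are lines through the origin of a quadratic model, and for them (3) is read off from the formula.

Finally, for $e$ as in (5), the arc $\psi^{-1}(\overline e)$ misses $\Sigma$ by the choice of $V$. Form the analogue of $N(e)$ for $\phi_0$ with much smaller disks and a much thinner band. Its preimage under $\psi$ is $N'(e)$.
\end{proof}

\subsection{Rescaling the front}
Let $L_\lambda$ be the image of $L$ under the contactomorphism
\[
(x,y,z)\mapsto\big(x,\ e^{\lambda\phi}(y+\lambda z\,d\phi),\ e^{\lambda\phi}z\big).
\]
We keep the notation $F$ and $\xi$ for pairs of $L$. The corresponding pair of $L_\lambda$ has height $e^{\lambda\phi}F$, and its covector is a positive multiple of
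\[
\xi_\lambda=\xi+\lambda F\,d\phi .
\]

\begin{lemma} \label{lem:chords}
For large $\lambda$, the Reeb chords of $L_\lambda$ are nondegenerate and lie near the points $m_\sigma$, and $(L_\lambda,g)$ has Properties \ref{pr:chords} and \ref{pr:saddle}.
\end{lemma}

\begin{proof}
For sheets $i\prec j$ over $m_\sigma$, the covector $\xi_\lambda$ is a positive multiple of $d(\phi+\lambda^{-1}\log F_{ij})$. This converges smoothly to $d\phi$ near $m_\sigma$, and on all of $H_\sigma$ when $\sigma$ is an edge. So there is exactly one $(i,j)$-chord near $m_\sigma$, and it is nondegenerate of index $\dim\sigma$. Property \ref{pr:saddle} follows from Lemma \ref{lem:morse}(2) and the continuous dependence of stable and unstable manifolds on the vector field.

Suppose that there are other chords for a sequence $\lambda\to\infty$. Pass to a subsequence along which the corresponding pairs converge to $(\zeta,\zeta')$ over $x\in M$. Along the sequence,
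\begin{equation} \label{eq:chord}
d\phi=-\frac{\xi}{\lambda F}.
\end{equation}
If the limit has positive height, then $d\phi(x)=0$, and the chords are the ones already found. Three cases remain.

\smallskip
\noindent{\bf Case 1:} $\zeta=\zeta'$ is an ordinary point of a cusp edge. Then $\xi/|\xi|$ converges to the conormal that points to the side with the cusp sheets. By \eqref{eq:chord}, $d\phi(x)$ is a nonpositive multiple of this conormal. This contradicts Lemma \ref{lem:morse}(3).

\smallskip
\noindent{\bf Case 2:} $\zeta=\zeta'$ is a swallowtail point. The pairs come from critical points $\eta\ne\eta'$ of the normal form in Section \ref{ssec:fronts}, and
\[
\xi=\pm(\eta-\eta')\big(dx_2-(\eta+\eta')\,dx_1\big),\qquad \eta,\eta'\to0.
\]
So $d\phi(x)$ is a multiple of $dx_2$, and it vanishes on the tangent line of the cusp arcs. This again contradicts Lemma \ref{lem:morse}(3).

\smallskip
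\noindent{\bf Case 3:} $\zeta\ne\zeta'$ and $z(\zeta)=z(\zeta')$. The limit of $\xi$ is nonzero because $L$ is embedded, and it is conormal to a crossing arc that passes through or ends at $x$. By \eqref{eq:chord}, $d\phi(x)$ vanishes on the tangent line of this arc. In the coordinates of Lemma \ref{lem:morse}(3), we have $F=\omega x_2$ with $\omega$ nowhere zero. So near $x$, wherever $F>0$, we have $x_2\,\dd_{x_2}F>0$ and $x_2\,\dd_{x_2}\phi\ge0$. This contradicts \eqref{eq:chord}.
\end{proof}

Near a crossing or a cusp, the direction in which flow lines cross a wall is not stable under perturbation. The next lemma shows that this does no harm, because paths of small height are short.

\begin{lemma} \label{lem:short}
For a closed Legendrian and a metric, there are $c,\delta_0>0$ with the following property. A flow line, or a directed path in a rigid GFT, that starts at height $\delta\le\delta_0$ has length at most $2\sqrt\delta/c$. The same constants work for all $C^2$-close Legendrians and metrics.
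\end{lemma}

\begin{proof}
We claim that $|\xi|\ge c\sqrt F$ for all pairs with $F\le\delta_0$. Let $d$ be the distance in the Legendrian between the two points $\zeta,\zeta'$ of the pair. If $d$ is small, then $d=O(|\xi|)$, because the Lagrangian projection is an immersion. A shortest path from $\zeta'$ to $\zeta$ projects to a loop in a chart of $M$, so
\[
F=\int y\,dx=\int\big(y-y(\zeta')\big)\,dx=O(d^2)=O(|\xi|^2).
\]
If $d$ is bounded below, then so is $F+|\xi|$, because the Legendrian is embedded. This proves the claim, and all the bounds are uniform under small perturbations.

Along an edge the height decreases at the rate $|\xi|$ per unit length, and it does not increase at vertices. The length is therefore at most $\int_0^\delta dF/(c\sqrt F)=2\sqrt\delta/c$.
\end{proof}

\subsection{Verification of the properties}

\begin{proof}[Proof of Theorem \ref{thm:model}]
We choose $\lambda$ large, then $\delta$ small, and then a $1$-regular pair $(\tL,\tilde g)$ close to $(L_\lambda,g)$, using Theorem \ref{thm:ekholm}. Each property will follow from conditions on $(L_\lambda,g)$ that survive the last step.

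\smallskip
\noindent{\bf Properties \ref{pr:chords} and \ref{pr:saddle}.} These hold for $L_\lambda$ by Lemma \ref{lem:chords}. They persist because the chords are transverse self-intersections of a Lagrangian immersion, and the flow lines of Property \ref{pr:saddle} cross the walls transversally.

\smallskip
\noindent{\bf Property \ref{pr:confine}.} Let $\mathbf n$ be the unit normal of a wall, pointing into the handle of higher index. Then $d\phi(\mathbf n)>0$. We claim that $\xi(\mathbf n)=O(F)$ for all pairs over the wall. This is clear except for the two sheets that cross or form a cusp where the wall meets $\Sigma$. For them, $F=\omega t$ or $F=\omega t^{3/2}$, where $t$ is a defining function of $\Sigma$ and $\omega$ is smooth and nowhere zero. The wall meets $\Sigma$ at a right angle, so $dt(\mathbf n)=O(t)$ along it, and the claim follows.

Hence, for large $\lambda$, we have $\xi_\lambda(\mathbf n)>0$ for all pairs over all walls. With $\lambda$ fixed, choose $\delta$ less than the height of every Reeb chord. Take it so small that Lemma \ref{lem:short} applies to $L_\lambda$, with a length bound less than the distance from each $N(\sigma)$ to the complement of $U(\sigma)$. The pairs of height at least $\delta$ over the walls form a compact set, so the inequality persists for them after the perturbation. Thus a directed path that begins in $N(\sigma)$ stays there while its height is at least $\delta$. What remains of the path is too short to leave $U(\sigma)$.

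\smallskip
\noindent{\bf Property \ref{pr:cross}.} Let $W$ be a small compact neighborhood of $H_e\cup H_{v_+}$ on which Lemma \ref{lem:morse}(4) holds. Name the crossing sheets so that $F_{pq}=\omega t$ with $\omega>0$. For all pairs over $W$,
\[
\langle dt,\xi_\lambda\rangle=\langle dt,\xi\rangle+\lambda F\kappa t.
\]
For pairs of sheets other than $\{p,q\}$, the height $F$ is bounded below. So there is a constant $K$, independent of $\lambda$, such that for these pairs
\begin{equation} \label{eq:attract}
t\,\langle dt,\xi_\lambda\rangle>0\qquad\text{wherever } |t|\ge K/\lambda .
\end{equation}
For $F=F_{pq}$, the covector $\xi_\lambda$ is bounded on the strip $|t|\le K/\lambda$, uniformly in $\lambda$. Moreover $\langle dt,\xi_\lambda\rangle=\omega|dt|^2+O(1/\lambda)$ there. So there is a $c'>0$, independent of large $\lambda$, such that on this strip
\begin{equation} \label{eq:die}
\langle dt,\xi_\lambda\rangle>c'|\xi_\lambda|,\qquad\text{and}\qquad \pm F_{pq}>0 \text{ along } t=\pm K/\lambda.
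\end{equation}
With $\lambda$ fixed, \eqref{eq:attract} and \eqref{eq:die} survive a small perturbation.

Over $W$, a $(p,q)$- or $(q,p)$-flow line cannot finish at a vertex or a leaf, since there is no sheet between $p$ and $q$, no cusp edge, and no chord joining them. So the path in Property \ref{pr:cross} contains no such flow line. By \eqref{eq:attract}, the path starts in the strip $|t|<K/\lambda$ and stays in it. By \eqref{eq:die}, a $(p,q)$- or $(q,p)$-flow line that begins on the path reaches height zero within length $2K/(c'\lambda)$. For large $\lambda$ this happens inside $W$. Such a flow line is therefore not an edge of a tree.

\smallskip
\noindent{\bf Property \ref{pr:swallow}.} The disk $N'(e)$ of Lemma \ref{lem:morse}(5) misses $\Sigma$. So the front over it consists of disjoint graphs, and $F$ is bounded below there. For large $\lambda$, every flow line that meets its boundary therefore crosses strictly inward, and this persists. The disk contains the chords of the cells in $\overline e$ by Lemma \ref{lem:chords}.
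\end{proof}

\begin{thebibliography}{EHK}

\bibitem[AGV]{AGV} V.~I.~Arnold, S.~M.~Gusein-Zade and A.~N.~Varchenko, \emph{Singularities of differentiable maps, Volume I}, Monogr. Math. 82, Birkh\"auser, 1985.

\bibitem[Ch]{Ch} Y.~Chekanov, Differential algebra of Legendrian links, \emph{Invent. Math.} 150 (2002), 441--483.

\bibitem[DR]{DR} G.~Dimitroglou Rizell, Knotted Legendrian surfaces with few Reeb chords, \emph{Algebr. Geom. Topol.} 11 (2011), 2903--2936.

\bibitem[Ek]{Ek} T.~Ekholm, Morse flow trees and Legendrian contact homology in $1$-jet spaces, \emph{Geom. Topol.} 11 (2007), 1083--1224.

\bibitem[EES]{EES} T.~Ekholm, J.~Etnyre and M.~Sullivan, Legendrian contact homology in $P\times\R$, \emph{Trans. Amer. Math. Soc.} 359 (2007), 3301--3335.

\bibitem[EHK]{EHK} T.~Ekholm, K.~Honda and T.~K\'alm\'an, Legendrian knots and exact Lagrangian cobordisms, \emph{J. Eur. Math. Soc.} 18 (2016), 2627--2689.

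\bibitem[EK]{EK} T.~Ekholm and T.~K\'alm\'an, Isotopies of Legendrian $1$-knots and Legendrian $2$-tori, \emph{J. Symplectic Geom.} 6 (2008), 407--460.

\bibitem[Fu]{Fu} D.~Fuchs, Chekanov--Eliashberg invariant of Legendrian knots: existence of augmentations, \emph{J. Geom. Phys.} 47 (2003), 43--65.

\bibitem[HS]{HS} J.~Harper and M.~Sullivan, A bordered Legendrian contact algebra, \emph{J. Symplectic Geom.} 12 (2014), 237--255.

\bibitem[Mi]{Mi} K.~Mishachev, The $N$-copy of a topologically trivial Legendrian knot, \emph{J. Symplectic Geom.} 1 (2003), 659--682.

\bibitem[PR]{PR} Y.~Pan and D.~Rutherford, Functorial LCH for immersed Lagrangian cobordisms, \emph{J. Symplectic Geom.} 19 (2021); arXiv:1905.08730.

\bibitem[RS1]{RS1} D.~Rutherford and M.~Sullivan, Cellular Legendrian contact homology for surfaces, part I, \emph{Adv. Math.} 374 (2020); arXiv:1608.02984.

\bibitem[RS2]{RS2} D.~Rutherford and M.~Sullivan, Cellular Legendrian contact homology for surfaces, part II, arXiv:1608.03011; published as parts II and III in \emph{Internat. J. Math.} 30 (2019).

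\bibitem[RS3]{RS3} D.~Rutherford and M.~Sullivan, Generating families and augmentations for Legendrian surfaces, \emph{Algebr. Geom. Topol.} 18 (2018), 1675--1731.

\bibitem[RS4]{RS4} D.~Rutherford and M.~Sullivan, Skein relations for invariants of Legendrian surfaces, arXiv:2608.15959.

\bibitem[Si]{Si} S.~Sivek, A bordered Chekanov--Eliashberg algebra, \emph{J. Topol.} 4 (2011), 73--104.

\end{thebibliography}

\end{document}
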